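\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\OF}{\mathcal{O}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cond}{\mathrm{cond}}
\newcommand{\val}{\mathrm{val}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent{\it Proof: }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}
\title{Test vectors for trilinear forms without twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ell$ be a non-zero invariant trilinear form on three irreducible, infinite dimensional representations of $\mathrm{GL}_2(F)$. We find explicit translates of their new vectors on which $\ell$ does not vanish, with no minimality hypothesis and no preliminary twist. If one representation is not supercuspidal, we give, over any non-Archimedean local field, either a test vector or two vectors one of which is a test vector. For three supercuspidal representations we give a short list containing a test vector, provided that $F/\mathbb{Q}_p$ has ramification index less than $(p-1)/2$. We also show that in this last case the translate cannot be chosen in terms of the conductors alone.
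\end{abstract}

\section{Introduction}

\subsection{Test vectors and new vectors}

Let $F$ be a non-Archimedean local field, $\OF$ its ring of integers, $\pi$ a uniformizer, and $q$ the cardinality of the residue field, a power of $p$. Put $U_0=\OF^\times$ and $U_k=1+\pi^k\OF$ for $k\geq1$. Fix an additive character $\psi$ which is trivial on $\OF$ but not on $\pi^{-1}\OF$.

For $i=1,2,3$, let $V_i$ be an irreducible, admissible, infinite dimensional representation of $G=\mathrm{GL}_2(F)$, with central character $\omega_i$, conductor $n_i$ and new vector $v_i$. Suppose that $\omega_1\omega_2\omega_3=1$. Prasad \cite{P,P2} showed that a $G$-invariant linear form on $V_1\otimes V_2\otimes V_3$ is unique up to a scalar, and related its existence to the root number of the triple product. We assume that a non-zero such form $\ell$ exists. A {\it test vector} is a pure tensor on which $\ell$ does not vanish.

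Following Gross and Prasad \cite{GP}, one looks for an explicit test vector of the shape $g_1v_1\otimes g_2v_2\otimes g_3v_3$. Write
$$a(t)=\begin{pmatrix}t&0\\0&1\end{pmatrix},\quad
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\bar u(y)=\begin{pmatrix}1&0\\y&1\end{pmatrix},\quad
w=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \gamma=a(\pi^{-1}).$$

\begin{theorem}[Dimitrov and Nyssen {\cite[Theorem 4]{DN}}]\label{DN}
Let $n_3\geq n_1,n_2$. Then $\gamma^{n_3-n_1}v_1\otimes v_2\otimes v_3$ and $v_1\otimes\gamma^{n_3-n_2}v_2\otimes v_3$ are test vectors under the following three hypotheses:
\begin{enumerate}[(i)]
\item the triple is minimal;
\item some $V_i$ is not supercuspidal;
\item if two of the $V_i$ are supercuspidal of equal conductor, the remaining one is a ramified principal series.
\end{enumerate}
\end{theorem}

Minimality means that certain conductors cannot be lowered by twisting the $V_i$ by characters with trivial product \cite[Definition 1.1]{DN}. Such a twist preserves $\ell$, but in general it replaces $v_i$ by a vector outside the $G$-orbit of the new line. Thus Theorem \ref{DN} solves the problem for a twist of the given triple. For example, a triple containing a supercuspidal representation and $\Ind(\mu,\mu^{-1})$, with $\mu^2$ ramified, is never minimal.

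Later work on new vectors also uses diagonal translates. Hu \cite{Hu} treats triples in which one conductor dominates the other two, and Hsieh \cite{Hs} computes the local integrals needed for $p$-adic $L$-functions. Hu, Michel and Nelson \cite{HMN} treat trivial central characters when one representation is unramified. Diagonal translates do not suffice in general, as the Atkin-Lehner involution already shows \cite[\S1.3]{DN}.

\subsection{Leaving the apartment}

For $t\in F^\times$ and $j\geq0$, put
$$\mathbf{x}(t,j)=a(t)^{-1}u(\pi^{-j})v_1\otimes v_2\otimes u(\pi^{-j})v_3 .$$
For $j=0$ this is $\gamma^{\val(t)}v_1\otimes v_2\otimes v_3$. On the tree of $G$, a translate of $v_i$ is represented by a path of length $n_i$. The paths in Theorem \ref{DN} lie in one apartment. Those of $\mathbf{x}(t,j)$ lie in three apartments with a common end.

\subsection{Main results}

Suppose first that $V_1$ is not supercuspidal, so that it is a quotient of a normalized induced representation $\Ind(\mu,\mu')$. By Lemma \ref{order}, after renumbering the $V_i$ and possibly exchanging $\mu$ and $\mu'$, we may assume that
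\begin{equation}\label{generic}
\mu\mu_2\mu_3|\cdot|^{1/2}\neq1\quad\text{whenever}\quad V_2\subset\Ind(\mu_2,\mu_2')\ \text{ and }\ V_3\subset\Ind(\mu_3,\mu_3').
\end{equation}
If $\mu$, $V_2$ and $V_3$ are all unramified, a test vector is given by \cite[Theorem 1.3]{P} or \cite[Theorem 3]{DN}. Our first result covers all other cases, without hypotheses (i) and (iii).

\begin{theorem}\label{main}
Let $V_1$ be a quotient of $\Ind(\mu,\mu')$ satisfying (\ref{generic}), and suppose that one of $\mu$, $V_2$, $V_3$ is ramified. Put $m=\cond(\mu)$, and let $\val(t)\geq\max(2m,\,m+n_3,\,n_2)-1$.
\begin{enumerate}[(i)]
\item If $V_1$ is special, or if $\cond(\mu')\neq m$, then $\mathbf{x}(t,m)$ is a test vector.
\item Otherwise, choose a non-zero $z\in\OF$ with $\mu(z)\neq\mu'(z)$, or $z=\pi$ if $\mu=\mu'$. Then $\mathbf{x}(t,m)$ or $\mathbf{x}(zt,m)$ is a test vector.
\end{enumerate}
\end{theorem}

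If the largest conductor occurs only once, the vectors of Theorem \ref{DN} can be kept for tempered triples. This statement overlaps with the computations of \cite{Hu}. We include a short uniform proof.

\begin{theorem}\label{dominant}
If the $V_i$ are tempered and $n_3>\max(n_1,n_2)$, then $\gamma^{n_3-n_1}v_1\otimes v_2\otimes v_3$ and $v_1\otimes\gamma^{n_3-n_2}v_2\otimes v_3$ are test vectors.
\end{theorem}

Now let all three representations be supercuspidal. For the next three theorems we assume that
\begin{equation}\label{large}
F\text{ is a finite extension of }\mathbb{Q}_p\text{ with ramification index }e<(p-1)/2 .
\end{equation}
For $F=\mathbb{Q}_p$ this means $p\geq5$. Write $V_i=V_i^0\otimes\nu_i$, where $\nu_1\nu_2\nu_3=1$ and the central character of $V_i^0$ is trivial on $U_1$. This twist serves only to define invariants; $v_i$ remains the new vector of $V_i$. Number the representations so that the conductors $c_i$ of the $V_i^0$ satisfy $c_1\leq c_2\leq c_3$.

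The representation $V_i^0$ is attached to a character $\theta_i$ of a quadratic extension $E_i$ of $F$. On the maximal ideal of $E_i$ we have $\theta_i(\exp Y)=\psi(\tr\beta_iY)$, for some $\beta_i$ of trace zero with $\val(\beta_i^2)=-c_i$. We call $d_i=\beta_i^2\in F$ a {\it parameter} of $V_i^0$. It is not a square, and it is determined up to an error of absolute value at most $q^{1+\lfloor c_i/2\rfloor}$. Put
$$P(X)=d_3X^2+(d_2-d_1-d_3)X+d_1,\qquad \Delta=(d_2-d_1-d_3)^2-4d_1d_3,$$
and $H=q^{\lceil c_1/2\rceil}$, $s=\lfloor(c_1+1)/4\rfloor$. Call the triple {\it wild} if $c_1\geq3$ and $|\Delta|>q^{1+c_1/2+c_3}$. Choose $t_0$ and $\alpha$ as follows.
\begin{enumerate}[(a)]
\item If the triple is wild, take any $t_0$ such that $P(t_0)$ is a non-zero square and
$$|1-t_0|=1,\qquad |t_0|^2\max\bigl(|d_3|,|\Delta/P(t_0)|\bigr)\leq H^2 .$$
Put $\alpha=\sqrt{P(t_0)}/(1-t_0)$.
\item If $c_1\geq3$ and the triple is not wild, put $t_0=(d_1+d_3-d_2)/(2d_3)$ and $\alpha=0$.
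\item If $c_1=2$, take any $t_0$ with $|t_0|=q^2/\max\bigl(|d_2-d_3|,q^{1+\lceil c_3/2\rceil}\bigr)$, and put $\alpha=0$.
\end{enumerate}

\begin{theorem}\label{three}
Assume (\ref{large}) and let the $V_i$ be supercuspidal. Then $t_0$ exists. Let $R$ be a set of representatives for $t_0U_s/U_{s+1}$. Choose $z\in\pi^{s+1}\OF$ with $\psi(2\alpha z)\neq1$, or $z=0$ if there is none. Then $\mathbf{x}(t,j)$ is a test vector for some
$$t\in R\cup(1+z)R,\qquad 0\leq j\leq\lceil\tfrac12\max(n_1,n_2,n_3)\rceil .$$
If the $\nu_i$ are trivial and $|\alpha|>q^{s+1}$, one can take $j=-\val(\alpha)$.
\end{theorem}

There are at most $2q$ values of $t$, however large the conductors are.

In stating the supercuspidal case as an open question, Dimitrov and Nyssen single out equal conductors and trivial central characters. They observe that $v_1\otimes v_2\otimes v_3$ can be a test vector only if the root numbers satisfy $\epsilon(V_1)\epsilon(V_2)\epsilon(V_3)=1$. There is a second obstruction, and for wild triples there is no other.

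\begin{theorem}\label{criterion}
Assume (\ref{large}). Let the $V_i$ be supercuspidal, with trivial central characters and the same conductor $n\geq3$.
\begin{enumerate}[(i)]
\item If the triple is wild, then $v_1\otimes v_2\otimes v_3$ is a test vector if, and only if, $\Delta$ is a square in $F$ and $\epsilon(V_1)\epsilon(V_2)\epsilon(V_3)=1$.
\item If the triple is not wild and $n\not\equiv2\pmod4$, then $v_1\otimes v_2\otimes v_3$ is a test vector.
\end{enumerate}
\end{theorem}

One might hope for a translate depending only on the conductors, as in Theorem \ref{DN}. This is impossible, even outside the apartment.

\begin{theorem}\label{impossible}
Assume (\ref{large}), let $q$ exceed a suitable absolute constant, and let $n\geq4$ be even. For every $(g_1,g_2,g_3)\in G^3$ there are supercuspidal representations $V_1,V_2,V_3$ of conductor $n$, with trivial central characters, such that $\ell\neq0$ but $\ell(g_1v_1\otimes g_2v_2\otimes g_3v_3)=0$.
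\end{theorem}

\begin{remark}
Under (\ref{large}), every triple is covered. Over other fields we do not treat three supercuspidal representations whose largest conductor is repeated. Theorem \ref{criterion} leaves undecided the triples with $n\equiv2\pmod 4$ which are not wild; Theorem \ref{three} does apply to them.
\end{remark}

\subsection{Organization of the paper}

Section \ref{background} collects facts about new vectors. Section \ref{induced} proves Theorem \ref{main}, starting from the model for $\ell$ used in \cite{P} and \cite[\S4]{DN}. Section \ref{bigcell} proves Theorem \ref{dominant}. Theorem \ref{three} is proved in section \ref{cuspidal}, and Theorems \ref{criterion} and \ref{impossible} in section \ref{equal}.

The last two sections borrow several ideas. The use of compact induction for trilinear forms goes back to \cite{P}. The description of the inducing space in the Kirillov model, and its use for test vectors, come from Hu, Nelson and Saha \cite{HNS} and Hu and Nelson \cite{HN}. That $\ell$ should be governed by triples of matrices with sum zero is the principle of the orbit method of Nelson and Venkatesh \cite{NV}. What we add is the passage from these triples to translates of new vectors.

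\section{Background on new vectors}\label{background}

\subsection{Kirillov and induced models}

Let $V$ be irreducible, admissible and infinite dimensional, with conductor $n$ and central character $\omega$. In its Kirillov model,
$$(u(x)a(t)f)(y)=\psi(xy)f(ty).$$
The model contains $\mathcal{C}_c^\infty(F^\times)$, and the quotient is the Jacquet module. The new vector $v$ is supported in $\OF$ and is $\OF^\times$-invariant. We normalize it by $v(1)=1$; its Mellin transform is then the $L$-factor $L(V)$. Consequently:
\begin{itemize}
\item $\one_{\OF^\times}$ is a linear combination of $v$, $\gamma v$ and $\gamma^2v$;
\item if $V$ is ramified, then $v(\pi^k)=v(\pi)^k$ for $k\geq1$;
\item if $L(V)=1$, then $v=\one_{\OF^\times}$.
\end{itemize}
We have $L(V)=1$ unless $V$ is an unramified twist of the Steinberg representation or a principal series with an unramified inducing character. The matrix $w_n=\left(\begin{smallmatrix}0&1\\\pi^n&0\end{smallmatrix}\right)$ sends $v$ to a new vector of $V\otimes\omega^{-1}\simeq\widetilde V$. If $\omega=1$, then $w_nv=\epsilon(V)v$.

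Suppose that $V\subset\Ind(\chi,\chi')$. Casselman's description of the new vector (\cite{C}, see also \cite[\S2]{DN}) shows that, as a function on $G$,
\begin{equation}\label{support}
v\bigl(\bar u(\pi^{\cond\chi'})\bigr)\neq0,\qquad\text{and}\qquad v\bigl(\bar u(\pi^{\cond\chi})\bigr)=0\ \text{ if }\cond\chi\neq\cond\chi' .
\end{equation}

We give $\OF$ and $\OF^\times$ volume $1$ for $dx$ and $d^\times\lambda$ respectively. The function
$$r(x)=\int_{\OF^\times}\psi(x\lambda)\,d^\times\lambda$$
equals $1$ on $\OF$, equals $-1/(q-1)$ on $\pi^{-1}\OF^\times$, and vanishes elsewhere.

\subsection{Matrix coefficients}

Let $Z$ be the center of $G$ and suppose that the $V_i$ are tempered. Then $\int_{G/Z}\langle gf',f\rangle\,dg$ converges absolutely for $f,f'\in V_1\otimes V_2\otimes V_3$ (see \cite{I}), and it is an invariant linear form in $f'$. Hence, if
\begin{equation}\label{ichino}
\int_{G/Z}\langle gf,f\rangle\,dg\neq0,
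\end{equation}
then $\ell$ exists and $\ell(f)\neq0$. This applies to every supercuspidal triple, since unramified twists with trivial product make it unitary.

\section{The case when one representation is not supercuspidal}\label{induced}

\subsection{Choice of a model}

\begin{lemma}\label{order}
If some $V_i$ is not supercuspidal, condition (\ref{generic}) can be arranged.
\end{lemma}

\pf Suppose that one representation is a principal series $\Ind(\mu,\mu')$ with $\mu\neq\mu'$, and call it $V_1$. If (\ref{generic}) failed for both $\mu$ and $\mu'$, we would have
$$\mu\mu_2\mu_3=|\cdot|^{-1/2}=\mu'\chi_2\chi_3,\qquad\chi_i\in\{\mu_i,\mu_i'\}.$$
The choice $(\mu_2,\mu_3)$ gives $\mu=\mu'$. The choice $(\mu_2',\mu_3')$ contradicts $\omega_1\omega_2\omega_3=1$. The choice $(\mu_2',\mu_3)$ gives $\mu_3/\mu_3'=|\cdot|^{-1}$, and then the only irreducible subrepresentation of $\Ind(\mu_3,\mu_3')$ is a character. The last choice is symmetric.

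Otherwise each $V_i$ is the twist, by a character $\chi_i$, of $\Ind(1,1)$ or of the Steinberg representation, and $(\chi_1\chi_2\chi_3)^2=1$. Take for $V_1$ a principal series if there is one. Then $\mu\mu_2\mu_3|\cdot|^{1/2}=\chi_1\chi_2\chi_3|\cdot|^k$ with $k\geq1/2$. \fin

We view $\ell$ as a form on $\Ind(\mu,\mu')\otimes V_2\otimes V_3$. By Frobenius reciprocity,
\begin{equation}\label{frob}
\ell(f\otimes h)=\int_Ff(\bar u(y))\,\Phi(\bar u(y)h)\,dy ,
\end{equation}
where $\Phi$ is a non-zero form on $V_2\otimes V_3$ such that $\Phi(u(x)a(t)h)=\mu(t)^{-1}|t|^{1/2}\Phi(h)$. From now on let $h=v_2\otimes u(\pi^{-m})v_3$.

\begin{lemma}\label{Phi}
We have $\Phi(h)\neq0$.
\end{lemma}

\pf By equivariance there is a constant $C$ such that
$$\Phi(f_2\otimes f_3)=C\int_{F^\times}f_2(-y)f_3(y)\mu(y)|y|^{-1/2}\,d^\times y$$
whenever $f_2$ or $f_3$ has compact support in $F^\times$. If $C$ were zero, $\Phi$ would factor through the tensor product of the two Jacquet modules. The element $a(t)$ acts there through the characters $\mu_2\mu_3|\cdot|$, so (\ref{generic}) excludes this.

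Suppose that $m\geq1$. Averaging $\mu(\lambda)a(\lambda)h$ over $\lambda\in\OF^\times$ gives $\Phi(h)=\Phi(v_2\otimes f_3)$, where
$$f_3(y)=v_3(y)\int_{\OF^\times}\mu(\lambda)\psi(\pi^{-m}\lambda y)\,d^\times\lambda .$$
This function is a non-zero Gauss sum times $\mu^{-1}\one_{\OF^\times}$, so $\Phi(h)\neq0$.

Suppose that $m=0$ and, say, that $V_2$ is ramified. For $k\geq0$, averaging over $u(\pi^{-k}\OF)$ gives
$$\Phi(v_2\otimes\gamma^kv_3)=\Phi(v_2\one_{\pi^k\OF}\otimes\gamma^kv_3)=v_2(\pi^k)\,\Phi(\gamma^kh),$$
which is a multiple of $\Phi(h)$. Hence $C=\Phi(v_2\otimes\one_{\OF^\times})$ is a multiple of $\Phi(h)$. \fin

\subsection{Proof of Theorem \ref{main}}

Put $M=\max(2m,m+n_3,n_2)$. Since
$$u(-x)\bar u(y)u(x)=\begin{pmatrix}1-xy&-x^2y\\y&1+xy\end{pmatrix},$$
the vector $h$ is fixed by $\bar u(\pi^M\OF)$.

Let $f\in\Ind(\mu,\mu')$ be fixed by $u(\OF)$ and satisfy $f(w)=0$. The matrices $\bar u(y)$ and $wu(1/y)$ have proportional second rows, so $f(\bar u(y))=0$ for $|y|\geq1$. Put $\Lambda(f)=\int_Ff(\bar u(y))\,dy$. For $\val(t)\geq M-1$, the function $(a(t)^{-1}f)(\bar u(y))$ is supported in $\pi^M\OF$. Therefore (\ref{frob}) becomes
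\begin{equation}\label{value}
\ell(a(t)^{-1}f\otimes h)=\mu(t)^{-1}|t|^{1/2}\,\Lambda(f)\,\Phi(h).
\end{equation}

Let $f_1$ be a $u(\OF)$-invariant lift of $u(\pi^{-m})v_1$. If $\mu\neq\mu'$, the standard intertwining operator $A$ is defined and embeds $V_1$ in $\Ind(\mu',\mu)$. For $f$ as above we have $\Lambda(f)=(Af)(w)$. Moreover, $(Af_1)(w)\neq0$ by (\ref{support}).

\medskip\noindent{\it (i)} If $V_1$ is a principal series, then $f_1(w)=0$ by (\ref{support}). If $V_1$ is special, we arrange this by adding an element of the one dimensional subrepresentation. Now apply (\ref{value}) to $f_1$ and use Lemma \ref{Phi}.

\medskip\noindent{\it (ii)} The function $f=a(z)^{-1}f_1-\mu'(z)^{-1}|z|^{1/2}f_1$ is fixed by $u(\OF)$ and vanishes at $w$. If $\mu\neq\mu'$, then
$$\Lambda(f)=\bigl(\mu(z)^{-1}-\mu'(z)^{-1}\bigr)|z|^{1/2}(Af_1)(w)\neq0 .$$
If $\mu=\mu'$, then $f_1(\bar u(y))=\mu(-1)|y|^{-1}f_1(w)$ for $|y|\geq1$, and $f_1(w)\neq0$ by (\ref{support}). Integrating over a large ball, we find
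$$\Lambda(f)=\mu(-\pi)^{-1}q^{-1/2}(1-q^{-1})f_1(w)\neq0 .$$
In both cases (\ref{value}) shows that $\ell$ is non-zero on a linear combination of $\mathbf{x}(t,m)$ and $\mathbf{x}(zt,m)$. \fin

\section{Proof of Theorem \ref{dominant}}\label{bigcell}

\begin{lemma}\label{levels}
Let $V$ be unitary, with $L(V)=1$, conductor $n$ and new vector $v$. Put $k=-\val(x)$ and $k'=n-\val(y)$. If $\langle u(x)a(t)\bar u(y)v,v\rangle\neq0$, then either $k=k'$ or $\max(k,k')\leq1$.
\end{lemma}

\pf Decompose $u(-x)v=\psi(-x\,\cdot)\one_{\OF^\times}$ under $a(\OF^\times)$. The characters which occur have conductor exactly $k$ if $k\geq2$, and at most $1$ otherwise. Conjugating by $w_n$ and twisting by $\omega^{-1}$ gives the same statement for $\bar u(y)v$ and $k'$. The lemma follows because $a(t)$ commutes with $a(\OF^\times)$. \fin

Put $n=n_3$ and $v_1'=\gamma^{n-n_1}v_1$. By symmetry it suffices to treat $f=v_1'\otimes v_2\otimes v_3$. The case $n=1$ is \cite[Theorem 3]{DN}, so let $n\geq2$. Since $\cond(\omega_3)<n$, we have $L(V_3)=1$.

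Suppose first that $L(V_2)=1$. We compute (\ref{ichino}) in the coordinates $u(x)a(t)\bar u(y)$, with the measure $|t|^{-1}dx\,d^\times t\,dy$. Apply Lemma \ref{levels} to $V_2$ and to $V_3$. As $n_2<n$, the integrand vanishes unless $x\in\pi^{-1}\OF$ and $y\in\pi^{n-1}\OF$. In this range $\bar u(y)$ fixes $v_2$ and $u(x)$ fixes $v_1'$, and the matrix coefficient of $v_2$ is $r(x)\one_{\OF^\times}(t)$. Since $\int r(x)u(x)v_3\,dx=\frac q{q-1}v_3$, the integral for unit vectors is
$$\frac q{q-1}\int_{\pi^{n-1}\OF}r(\pi^{-n}y)\langle\bar u(y)v_1',v_1'\rangle\,dy
=\frac{q^{1-n}}{q-1}\Bigl(1-\langle\bar u(\pi^{n_1-1})v_1,v_1\rangle\Bigr).$$
This is not zero, because $\bar u(\pi^{n_1-1})$ does not fix $v_1$.

If $L(V_1)=1$, apply $w_n$ and twist each $V_i$ by $\omega_i^{-1}$. This reduces us to the previous case, with the indices $1$ and $2$ exchanged.

In the remaining case, $V_1$ and $V_2$ are non-supercuspidal and each has minimal conductor among its twists. We use the proof in \cite[\S3]{DN}. It needs the minimality of the triple only for the vanishing of the spaces of homomorphisms to $\widetilde{V_3}$ in Lemmas 3.2 and 3.3 there. These spaces vanish here too. If $V_1$ or $V_2$ is special, the constituents of their sources have conductor less than $n$. If both are tempered principal series, the source is $\Ind(\chi|\cdot|^{1/2},\chi'|\cdot|^{-1/2})$ with $\chi,\chi'$ unitary, and this has no tempered quotient. \fin

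\begin{remark}
Some hypothesis such as temperedness is necessary. Let $\chi\neq\chi'$ be ramified unitary characters. Take $V_1=\Ind(1,\chi)$, $V_2=\Ind(\chi',1)$ and $\widetilde{V_3}=\Ind(\chi'|\cdot|^{1/2},\chi|\cdot|^{-1/2})$. Then $n_3=n_1+n_2$, and $\ell$ is given by multiplication of functions. But $\gamma^{n_2}v_1$ and $v_2$ have disjoint supports.
\end{remark}

\section{The case of three supercuspidal representations}\label{cuspidal}

From now on we assume (\ref{large}). The symbol $O(B)$ denotes an element of absolute value at most $B$, with no implied constant. For a lattice $\fl\subset\mathfrak{sl}_2(F)$, put $\fl^*=\{Y\in\mathfrak{sl}_2(F):\tr(Y\fl)\subset\OF\}$.

\subsection{Types in the Kirillov model}\label{types}

Let $V$ be supercuspidal of conductor $c$, with central character trivial on $U_1$. Put
$$T=q^{c/2},\qquad\rho=(q/T)^{1/2},\qquad s(c)=\lfloor(c+1)/4\rfloor,\qquad s'(c)=\lfloor(c+2)/4\rfloor .$$
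We say that $\xi\in\mathfrak{sl}_2(F)$ {\it belongs to} $V$ if $\xi^2$ is a parameter of $V$. For $c=2$, every non-square of valuation $-2$ is a parameter. Such a $\xi$ can be written uniquely as
$$\xi=u(\sigma)\begin{pmatrix}0&\xi^2/x\\x&0\end{pmatrix}u(-\sigma).$$
Its lower left entry is $x$ and its upper left entry is $\sigma x$. We call $\sigma$ its {\it slope}.

Decompose a matrix $X$ as $X_0+X_1$, with $X_0\in F[\xi]$ and $X_1$ orthogonal to $F[\xi]$ for the trace form. Then $\|X\|_\xi=\max(|\det X_0|,|\det X_1|)^{1/2}$ is the algebra norm attached to the vertex ($c$ even) or edge ($c$ odd) of the tree stabilized by $F[\xi]^\times$. For $X$ of trace zero,
\begin{equation}\label{norm}
\|X\|_\xi=\max\bigl(|\tr\xi X|/T,\ |X^2|^{1/2}\bigr).
\end{equation}
Consider the following lattices in $\mathfrak{sl}_2(F)$:
$$\fh=\{\|X_0\|_\xi<1,\ \|X_1\|_\xi<\rho\},\qquad\fj=\{\|X_0\|_\xi<1,\ \|X_1\|_\xi\leq\rho\},$$
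$$\fh^*=\{\|X_0\|_\xi\leq q,\ \|X_1\|_\xi\leq(qT)^{1/2}\}.$$
By (\ref{large}), the exponential converges when $\|X\|_\xi<1$. Put
$$V(\xi)=\{f\in V:\ \exp(X)f=\psi(\tr\xi X)f\ \text{ for all }X\in\fh\}.$$
For $c=2$ this is the space fixed by the first congruence subgroup at the vertex. For $c\geq3$ it is the eigenspace of the usual simple character. Indeed, for $X\in\fh$ the component of $\exp X$ in $F[\xi]$ differs from $\exp X_0$ by an element of norm less than $\rho^2$, and this does not change the value of $\theta$.

We use the following standard facts. See \cite{Ho} and \cite[Chapters 4 and 5]{BH} for compact induction, and \cite{HNS,HN} for the Kirillov model.
\begin{enumerate}[(T1)]
\item $V$ is the direct sum of the distinct spaces $V(\xi)$, and $gV(\xi)=V(g\xi g^{-1})$. The sum is orthogonal if $V$ is unitary.
\item $V(\xi)$ consists of the functions $\psi(\sigma y)f(y)$, where $f$ is supported in $xU_{s(c)}$ and is invariant under $U_{s'(c)}$.
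\item If $c\geq3$, the stabilizer of $V(\xi)$ is $J=F[\xi]^\times\exp\fj$. The set $\xi+\fh^*$ contains the conjugates of $\xi$ under $\exp\fj$. Each $\eta$ in this set belongs to $V$ and satisfies $V(\eta)=V(\xi)$.
\item If $c\geq3$, put $\varphi(\xi)=\psi(\sigma\,\cdot)\one_{xU_{s(c)}}$ and $\fl=\fh+u(\sigma)\,\mathrm{diag}(1,-1)\,u(-\sigma)\,\pi^{s(c)}\OF$. The group $\exp\fl$ acts on $\varphi(\xi)$ by $\exp X\mapsto\psi(\tr\xi X)$, and the representation of $\exp\fj$ on $V(\xi)$ is induced from this line.
\end{enumerate}

\subsection{Triangles}

A {\it triangle} is a triple $(\eta_1,\eta_2,\eta_3)$ with $\eta_1+\eta_2+\eta_3=0$, such that $\eta_i$ belongs to $V_i^0$. Define $P_\eta$ and $\Delta_\eta$ in the same way as $P$ and $\Delta$, using $\eta_i^2$ in place of $d_i$. Then
\begin{equation}\label{identities}
\tr(\eta_1\eta_3)=\eta_2^2-\eta_1^2-\eta_3^2,\qquad P_\eta(X)=(\eta_1+X\eta_3)^2,\qquad\Delta_\eta=[\eta_1,\eta_3]^2 .
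\end{equation}
Let $x_i$ and $\sigma_i$ be the lower left entries and the slopes, and put $t(\eta)=-x_1/x_3$. The matrix $\eta_1+t(\eta)\eta_3$ is upper triangular. Computing its diagonal from $\sum x_i=\sum\sigma_ix_i=0$, we get
\begin{equation}\label{slope}
P_\eta(t(\eta))=\bigl((1-t(\eta))\,x_1(\sigma_1-\sigma_2)\bigr)^2 .
\end{equation}
We write $T_i=q^{c_i/2}$, and index in the same way the other objects of section \ref{types}.

\begin{lemma}\label{necessary}
If $\ell$ is non-zero on $\bigotimes V_i^0(\xi_i)$, there is a triangle $\eta$ such that $V_i^0(\eta_i)=V_i^0(\xi_i)$ for all $i$. If $c_1\geq3$, one can take $\eta_i\in\xi_i+\fh_i^*$.
\end{lemma}

\pf By invariance of $\ell$, the sum $\xi_1+\xi_2+\xi_3$ lies in $(\bigcap\fh_i)^*=\sum\fh_i^*$. If $c_1\geq3$, we conclude by (T3).

For each $i\in\{1,2\}$ with $c_i=2$, we refine this argument. Choose a basis in which $\|\cdot\|_{\xi_i}$ is the supremum norm, and in which the integral upper triangular matrices satisfy $\|\cdot\|_{\xi_3}\leq1$. An apartment through the two relevant points of the tree provides such a basis. Enlarge $\fh_i$ by allowing the upper right entry to lie in $\OF$. By (T2), $V_i^0(\xi_i)$ is a sum of lines on which the enlarged group acts by $\exp X\mapsto\psi(\tr\xi X)$, for antidiagonal $\xi$ with $V_i^0(\xi)=V_i^0(\xi_i)$. Choose lines on which $\ell$ remains non-zero, and replace $\xi_i$ accordingly.

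An element of the dual of the enlarged lattice is the sum of two matrices. One is an integral lower nilpotent matrix; adding it to $\xi_i$ gives an element belonging to $V_i^0$ and defining the same space. The other is upper triangular with entries in $\pi^{-1}\OF$, and so lies in $\fh_3^*$. We obtain $\eta_1$ and $\eta_2$ as required, together with $\eta_3=-\eta_1-\eta_2\in\xi_3+\fh_3^*$. This proves the lemma when $c_3\geq3$.

If $c_3=2$, then $|\eta_3^2|\leq q^2$. By (\ref{norm}) and (\ref{identities}), $\|\eta_2\|_{\eta_1}=q$, so $\xi_1$ and $\xi_2$ have the same vertex. By symmetry all three vertices coincide, and we take $\eta=(\xi_1,\xi_1,-2\xi_1)$. \fin

\begin{lemma}\label{sufficient}
Suppose that the triple is wild, and let $\xi$ be a triangle with $\xi_i^2=d_i$. Then $\ell$ exists and is non-zero on $\varphi(\xi_1)\otimes\varphi(\xi_2)\otimes\varphi(\xi_3)$.
\end{lemma}

\pf We first show that $(J_1\cap J_2\cap J_3)/Z$ is a pro-$p$ group. If not, it contains an element $g\neq1$ of finite order prime to $p$. By the Schur-Zassenhaus theorem, $g$ is conjugate under $\exp\fj_i$ to an element of $F[\xi_i]^\times/Z$. Hence $g\in F[\xi_i']^\times/Z$ for a conjugate $\xi_i'\in\xi_i+\fh_i^*$. The three fields $F[\xi_i']$ then coincide, and so do the three norms. Since $[\xi_1',\xi_3']=0$ and $T_1\leq T_3$, we get $\|[\xi_1,\xi_3]\|\leq(qT_1)^{1/2}T_3$. Thus $|\Delta|\leq qT_1T_3^2$, contrary to wildness.

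It follows that $\bigcap J_i=Z\exp(\bigcap\fj_i)$. By (T1) and (T4), the integrand in (\ref{ichino}) is supported on $Z\exp(\bigcap\fl_i)$. It equals $1$ there, because $\sum\xi_i=0$. \fin

We will need to put matrices in general position. Let $\|\cdot\|$ be the supremum norm. The lower left entries of the $\mathrm{GL}_2(\OF)$-conjugates of a non-zero $X\in\mathfrak{sl}_2(F)$ are, up to units, the values of a binary quadratic form. They have absolute value $\|X\|$ outside at most two of the $q+1$ residue directions. If $X^2$ is not a square there is at most one exception, by Hensel's lemma.

\begin{lemma}\label{exists}
In case (a), the element $t_0$ exists.
\end{lemma}

\pf Lemma \ref{necessary} provides a triangle $\eta$. Its elements $\eta_1$ and $[\eta_1,\eta_3]$ anticommute. Since $\eta_i^2=d_i+O(qT_i)$ and $|d_2-d_1-d_3|\leq\max(|\Delta|^{1/2},T_1T_3)$, we have
\begin{equation}\label{perturb}
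|\Delta_\eta-\Delta|\leq\max\bigl(qT_3|\Delta|^{1/2},\ qT_1T_3^2\bigr).
\end{equation}
In the wild case this is less than $|\Delta|$. Hence the Hilbert symbol $(d_1,\Delta)=(\eta_1^2,\Delta_\eta)$ is trivial. So there are anticommuting matrices with squares $d_1$ and $-\Delta/4d_1$, and they yield a triangle $\xi$ with $\xi_i^2=d_i$.

Conjugate $\xi$ so that $\|\xi_1\|=H$. As $q+1>4$, we may also assume that $\xi_2$, $\xi_3$ and $[\xi_1,\xi_3]$ are in general position. Put $t_0=t(\xi)$. The norms of $\xi_2$ and $\xi_3$ are at least $H$, hence equal, so $|1-t_0|=1$. The lower left entry of $[\xi_1,\xi_3]=[\xi_1+t_0\xi_3,\xi_3]$ is $\pm2x_3\sqrt{P(t_0)}$. Thus $P(t_0)$ is a non-zero square and $|\Delta/P(t_0)|\leq|x_3|^2$. Finally, $|d_3|\leq|x_3|^2$ and $|t_0x_3|\leq H$. \fin

\subsection{The kernel of the trilinear form}

The Kirillov model of $V_i^0$ is $\mathcal{C}_c^\infty(F^\times)$. By invariance under the $u(x)$, the distribution $\ell$ is supported on $y_1+y_2+y_3=0$. By invariance under the $a(\lambda)$, there is a distribution $\cK$ on $F\setminus\{0,1\}$ such that
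\begin{equation}\label{kernel}
\ell(f_1\otimes f_2\otimes f_3)=\int\cK(t)\int_{F^\times}f_1(\lambda t)f_2(\lambda(1-t))f_3(-\lambda)\,d^\times\lambda\,d^\times t .
\end{equation}
Put $\Omega=\{t\in t_0U_s:|1-t|=1\}$.

In case (b) we have $P(X)=d_3(X-t_0)^2+P(t_0)$, with $|P(t_0)|=|\Delta/d_3|\leq qT_1$. Evaluating at $0$ and $1$ gives $|t_0|=T_1/T_3$ and $|1-t_0|=T_2/T_3$, which forces $|1-t_0|=1$. So $\Omega=t_0U_s$ in cases (a) and (b).

\begin{lemma}\label{nonzero}
The restriction of $\cK$ to $\Omega$ is not zero. In case (b), $\cK$ is supported in $\Omega$.
\end{lemma}

\pf {\it Case (a).} Take matrices $\xi_i$ with $\xi_i^2=d_i$, lower left entries $(t_0,1-t_0,-1)$ and upper left entries $(\alpha,0,-\alpha)$. By the definition of $\alpha$, their upper right entries also have sum zero. Now use Lemma \ref{sufficient} and (T2).

{\it Case (b).} By Lemma \ref{necessary} and (T2), it suffices to show that $t=t(\eta)$ lies in $t_0U_s$ for every triangle $\eta$. If it does not, then $|d_3(t-t_0)^2|>qT_1$. Moreover,
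$$|P_\eta(t)-d_3(t-t_0)^2|\leq\max(qT_1,\ qT_3|t|,\ qT_3|t|^2)<|d_3(t-t_0)^2| .$$
To check the last inequality, distinguish $|t|\leq|t_0|$ from $|t|>|t_0|$. Since $d_3$ is not a square, neither is $P_\eta(t)$. This contradicts (\ref{slope}).

{\it Case (c).} Take a triangle $\eta$ such that $\ell$ is non-zero on $\bigotimes V_i^0(\eta_i)$. Conjugate it so that $\|\cdot\|_{\eta_1}$ is the supremum norm and $\eta_2,\eta_3$ are in general position. Then $|x_1|=q$ and $|x_2|=|x_3|=\|\eta_3\|$. We have $\tr(\eta_1\eta_3)=d_2-d_3+O(q^{1+\lfloor c_3/2\rfloor})$, and $\|\eta_3\|$ is an integral power of $q$. So (\ref{norm}) gives
$$\|\eta_3\|=\max\bigl(|d_2-d_3|/q,\ q^{\lceil c_3/2\rceil}\bigr).$$
Thus $|t(\eta)|=|t_0|$, and we conclude by (T2). \fin

\begin{lemma}\label{two}
For each $t_1\in\Omega$ there are constants $C_+,C_-$ such that
$$\cK(t_1(1+y))=C_+\psi(\alpha y)+C_-\psi(-\alpha y)\qquad\text{for }y\in\pi^{s+1}\OF .$$
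\end{lemma}

\pf Put $S=q^{s+1}$ and $A=\max(|\alpha|,S)$. Note that $H\leq q^sS$. In all three cases,
\begin{equation}\label{sizes}
|t_0|\leq Hq^{-\lceil c_3/2\rceil},\quad|t_0P'(t_0)|\leq HA,\quad|\alpha|\leq H,\quad P(t_0)=(1-t_0)^2\alpha^2+O(qH).
\end{equation}
In cases (b) and (c) this is immediate. In case (a) it follows from the identities $(P')^2=\Delta+4d_3P$ and $P=d_1+XP'-d_3X^2$.

Suppose that the Fourier coefficient $\int_{\pi^{s+1}\OF}\cK(t_1(1+y))\psi(by)\,dy$ is not zero. We must show that $b=\pm\alpha+O(S)$. Up to a non-zero factor, this coefficient is $\ell(f_1\otimes f_2\otimes f_3)$, where
$$f_1=\psi(bt_1^{-1}\,\cdot)\one_{t_1U_{s+1}},\qquad f_2=\one_{\OF^\times},\qquad f_3=\one_{-U_k},$$
and $k$ is large. Decompose the $f_i$ according to (T1) and (T2), and apply Lemma \ref{necessary}. We find a triangle $\eta$ such that
$$x_1\in t_0U_s,\quad x_2\in\OF^\times,\quad x_3\in-U_s,\quad t_1\sigma_1=b+O(S),\quad|\sigma_2|\leq q^{s'(c_2)} .$$
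In particular $t=t(\eta)$ lies in $\Omega$. Checking the residues modulo $4$ shows that
$$\lceil c_1/2\rceil-s-1\leq\lfloor c_1/4\rfloor\leq\lfloor c_2/4\rfloor\leq\lceil c_2/2\rceil-s'(c_2).$$
Hence $|t_1\sigma_2|\leq S$ by (\ref{sizes}), and (\ref{slope}) gives
\begin{equation}\label{frequency}
b=\pm\frac{t_1}{x_1}\cdot\frac{\sqrt{P_\eta(t)}}{1-t}+O(S).
\end{equation}

The bound on $|t_0|$ implies that $P_\eta(t)=P(t)+O(qH)$. Expanding $P$ at $t_0$ and using (\ref{sizes}), we obtain $P_\eta(t)=(1-t_0)^2\alpha^2+O(SA)$. As $p$ is odd, it follows that $\sqrt{P_\eta(t)}=\pm(1-t_0)\alpha+O(S)$. Finally, $t_1/x_1$ and $(1-t_0)/(1-t)$ lie in $U_s$, and $|\alpha|q^{-s}\leq S$. So (\ref{frequency}) gives $b=\pm\alpha+O(S)$. \fin

\subsection{End of the proof of Theorem \ref{three}}

By Lemmas \ref{nonzero} and \ref{two}, there is a $t_1\in R\cap\Omega$ for which the function $y\mapsto\cK(t_1(1+y))$ on $\pi^{s+1}\OF$ is not zero. It cannot vanish at both $0$ and $z$. Hence $\cK(t)\neq0$ for some $t\in\Omega$ in the stated list.

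The kernel $\cK_1$ of $\ell$ in the Kirillov models of the $V_i$ themselves is a constant multiple of $\nu_1(\tau)^{-1}\nu_2(1-\tau)^{-1}\cK(\tau)$. Put $N=\lceil\frac12\max n_i\rceil$. Since $n_i=\max(c_i,2\,\cond\,\nu_i)$, the $\nu_i$ are trivial on $U_N$. Also $s+1\leq N$ and $|\alpha|\leq q^N$. Therefore $\cK_1$ is a non-zero constant on $tU_N$.

Let $k_j$ be the integral of $\cK_1$ over $\{\tau\in tU_j:|1-\tau|=1\}$, so that $k_N\neq0$. Since $v_i=\one_{\OF^\times}$, formula (\ref{kernel}) gives
$$\ell(\mathbf{x}(t,j))=\int_{|\tau|=|t|,\ |1-\tau|=1}\cK_1(\tau)\,r\bigl(\pi^{-j}(\tau/t-1)\bigr)\,d^\times\tau
=\begin{cases}k_0&\text{if }j=0,\\[2pt]\dfrac{qk_j-k_{j-1}}{q-1}&\text{if }j\geq1.\end{cases}$$
Thus $\mathbf{x}(t,j)$ is a test vector for the least $j$ with $k_j\neq0$.

If the $\nu_i$ are trivial and $j=-\val(\alpha)>s+1$, then Lemma \ref{two} shows that $k_{j-1}=0$ and $k_j\neq0$. This proves the last assertion. \fin

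\section{The case of equal conductors}\label{equal}

Let the $V_i$ be supercuspidal of conductor $n\geq3$, with trivial central characters. We take $V_i^0=V_i$, and put $T=q^{n/2}$ and $\rho=(q/T)^{1/2}$. Write
$$\xi_i(x)=\begin{pmatrix}0&d_i/x\\x&0\end{pmatrix},\qquad\varphi_i(x)=\varphi(\xi_i(x))=\one_{xU_s}.$$
Then $v_i$ is the sum of the $\varphi_i(x)$ over $x\in\OF^\times/U_s$, and
\begin{equation}\label{sum}
\ell(v_1\otimes v_2\otimes v_3)=\sum_{x\in(\OF^\times/U_s)^3}\ell\bigl(\varphi_1(x_1)\otimes\varphi_2(x_2)\otimes\varphi_3(x_3)\bigr).
\end{equation}
The terms are constant on the orbits of the diagonal action of $\OF^\times$. They vanish unless $\sum x_i\equiv0\pmod{\pi^s}$.

\subsection{Proof of Theorem \ref{criterion}}

\noindent{\it (i)} Suppose that a term of (\ref{sum}) is not zero. Arguing as in Lemma \ref{necessary}, with the lattices of (T4), we find a triangle with $\eta_i\in\xi_i(x_i)+\fl_i^*$. The lower left entry of $\eta_i$ lies in $x_iU_s$, and its diagonal entries are $O(q^s)$. So $t=t(\eta)$ is a unit and $|P_\eta(t)|\leq q^{2s}\leq qT$. It follows that
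$$|P(t)|\leq qT<|\Delta/d_3| .$$
Since $\Delta=P'(t)^2-4d_3P(t)$, we conclude that $\Delta$ is a square.

Assume now that $\Delta$ is a square, and let $t_+,t_-$ be the roots of $P$. They are integral and satisfy
\begin{equation}\label{roots}
t_+t_-=d_1/d_3,\qquad(1-t_+)(1-t_-)=d_2/d_3,\qquad|t_+-t_-|=|\Delta|^{1/2}/T^2>\rho .
\end{equation}
Hence the triples $x^\pm=(t_\pm,1-t_\pm,-1)$ consist of units and lie in different orbits. The inequality $|P(t)|\leq qT$ says that $|t-t_+||t-t_-|\leq\rho^2$, so it forces $t\in t_\pm U_s$. Therefore only these two orbits contribute to (\ref{sum}). The matrices $\xi_i(x_i^+)$ form a triangle, so the term indexed by $x^+$ is not zero, by Lemma \ref{sufficient}.

Conjugation by $w_n$ sends $\xi_i(x)$ to $\xi_i(\pi^nd_i/x)$. Since $w_nv_i=\epsilon(V_i)v_i$, (T1) gives
$$w_n\varphi_i(x)=\epsilon(V_i)\,\varphi_i(\pi^nd_i/x).$$
By (\ref{roots}), $w_n$ exchanges the two orbits. Thus (\ref{sum}) is a non-zero multiple of $1+\epsilon(V_1)\epsilon(V_2)\epsilon(V_3)$.

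\medskip\noindent{\it (ii)} By Lemma \ref{nonzero}, at most one orbit contributes to (\ref{sum}). So it suffices to find a non-zero term. Take a triangle such that $\ell$ is non-zero on $\bigotimes V_i(\eta_i)$, and conjugate it so that $\eta_3$ is antidiagonal with lower left entry $-1$. Write
$$\eta_1=-\tau\eta_3+Y,\qquad\eta_2=(\tau-1)\eta_3-Y,\qquad\tr(Y\eta_3)=0 .$$
By (\ref{perturb}), $|Y^2|=|\Delta_\eta|/T^2\leq qT$. Hence $\tau$ and $1-\tau$ are units, and by (T3) we may delete $Y$ without changing the spaces $V_i(\eta_i)$. As $n\not\equiv2\pmod4$, these spaces are lines, spanned by vectors $\varphi_i(x_i)$ with $x_i\in\OF^\times$. \fin

\subsection{Proof of Theorem \ref{impossible}}

Here $n\geq4$ is even. Let $\delta_i\in\mathbb{F}_q$ be the reduction of $\pi^nd_i$, and let $\Delta(\delta)$ be that of $\pi^{2n}\Delta$. Every triple $\delta$ of non-squares occurs. If $\Delta(\delta)\neq0$, then $d_1$ and $\Delta$ have even valuation, so $(d_1,\Delta)=1$. A triangle with squares $d_i$ then exists, and so does $\ell$, by Lemma \ref{sufficient}. This accounts for $(\frac18+o(1))q^3$ triples $\delta$. Here and below, the estimates are uniform in $F$, $n$ and the $g_i$.

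Suppose that $g_1v_1\otimes g_2v_2\otimes g_3v_3$ is a test vector. By Lemma \ref{necessary} there is a triangle with $g_i^{-1}\eta_ig_i\in\xi_i(x_i)+\fh_i^*$ and $x_i\in\OF^\times$. By (\ref{norm}) and (\ref{identities}), the $\eta_i$ have the same vertex. This vertex depends only on the $g_i$. Reducing $\pi^{n/2}\eta_i$ there, we obtain a point of
$$W=\{(X_1,X_2,X_3)\in W_1\times W_2\times W_3:\ X_1+X_2+X_3=0\}$$
with $X_i^2=\delta_i$. The plane $W_i\subset\mathfrak{sl}_2(\mathbb{F}_q)$ is conjugate to the antidiagonal plane and depends only on $g_i$. It now suffices to show that at most $(\frac1{16}+o(1))q^3$ triples of non-squares come from $W$.

If two of the $W_i$ coincide, all the $X_i$ lie in one such plane, and $\Delta(\delta)=[X_1,X_3]^2$ is a square. Weil's bound for character sums gives the required estimate.

Otherwise $W$ has dimension $3$ and projects onto each $W_i$. The function $X_i^2$ on $W$ is then a product of two independent linear forms. Its radical $D_i$ is the line $X_i=0$, and these three lines are distinct. So no product of one or two of the $X_i^2$ is a constant times a square.

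Suppose that $X_1^2X_2^2X_3^2$ is not a constant times a square either. By Weil's bound, all three values are non-squares at $(\frac18+o(1))q^3$ points of $W$. Opposite points give the same $\delta$, and the estimate follows.

In the remaining case, the $X_i^2$ are, up to constants, the pairwise products of three independent linear forms. The $D_i$ then span $W$, and all three quadratic forms vanish on each of them. So every point of $W$ has the shape $(N_2-N_3,N_3-N_1,N_1-N_2)$, with $N_i$ nilpotent. Write $N_i=b_i\left(\begin{smallmatrix}-y_iz_i&y_i^2\\-z_i^2&y_iz_i\end{smallmatrix}\right)$. Then $(N_i-N_j)^2=b_ib_j(y_iz_j-y_jz_i)^2$. Hence $\delta_1\delta_2\delta_3$ is a square, and no triple of non-squares comes from $W$. \fin

\end{document}
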